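\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\case}[1]{\smallskip\noindent{\bf Case #1}\quad}

\begin{document}

\title{Levelling a tunnel with a sweep-out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goda, Scharlemann and Thompson proved that every unknotting tunnel of a knot in minimal bridge position can be slid and isotoped into a level sphere. We give a short proof in which the graph formed by the knot and its tunnel is never put in thin position. Instead a neighborhood of the graph is inflated until a well-chosen bridge sphere first meets all of its essential disks. At that moment a bridge disk locates the level tunnel.
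\end{abstract}

\maketitle

\section{Background}

Thin position, which goes back to Gabai \cite{G}, compares a knot $K\subset S^3$ with the level spheres $S_t=h^{-1}(t)$ of the standard height function $h$. Pick one level sphere between each two consecutive critical heights of $K$, and count the points of $K$ on all the spheres picked. The total is the \emph{width}, and $K$ is in \emph{thin position} if no isotopy lowers it.

\begin{definition}
$K$ is in \emph{bridge position} if each maximum is higher than each minimum. The position is \emph{minimal} if it has the fewest maxima possible. A level sphere separating the maxima from the minima is a \emph{middle sphere}.
\end{definition}

\noindent{\bf Notation}\quad We write $\eta(\cdot)$ for a closed regular neighborhood. All curves on surfaces are simple and closed.

\begin{definition}
A \emph{tunnel} for $K$ is an arc $\gamma$, meeting $K$ just in its ends, such that $V=\eta(K\cup\gamma)$ has as closed complement a genus two handlebody $W$. A \emph{slide} moves an end of $\gamma$ along $K$ or along $\gamma$ itself. Slides may turn $\gamma$ into a loop, or into an \emph{eyeglass}, which is a circle joined to $K$ by an arc.
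\end{definition}

Theorems of Thompson and of Gordon and Reid tie these notions together. In both, \emph{essential} means incompressible and not boundary parallel.

\begin{theorem}[\cite{T}]\label{thm:T}
If a thin position of $K$ is not a bridge position, then the exterior of $K$ contains an essential planar surface bounded by meridians.
\end{theorem}

\begin{theorem}[\cite{GR}]\label{thm:GR}
The exterior of a knot that has a tunnel contains no essential planar surface bounded by meridians.
\end{theorem}

A bridge position with $m$ maxima has width $2m^2$. So, as observed in \cite{GST}:

\begin{corollary}\label{cor:thin}
If $K$ has a tunnel, every minimal bridge position of $K$ is thin.
\end{corollary}

Morimoto \cite{M1} reduced the classification of tunnels for $2$--bridge knots to the question of whether they can be made level. Kobayashi \cite{K} obtained the classification by another route, and Goda, Scharlemann and Thompson then answered the question for all knots:

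\begin{theorem}[\cite{GST}]\label{thm:main}
Let $K$ be in minimal bridge position and let $\gamma$ be any tunnel for $K$. Then slides and isotopies that leave $K$ in place carry $\gamma$ into a middle sphere.
\end{theorem}

Their proof defines a width for the graph $K\cup\gamma$. It shows that a thin graph is in bridge position, using results of Morimoto \cite{M2} on planar surfaces in handlebodies, and then goes through the possible pairs of upper and lower disks and caps. When this levels only the circle of an eyeglass, a second width is defined and the argument is run again. The later accounts and extensions known to us \cite{Sc,ST2,CM} quote this proof or use its method.

The proof given here needs neither width, nor the results of \cite{M2}, and it finds level arcs and level eyeglasses together. It shares Corollary \ref{cor:thin} with the original. Its other inputs are standard facts about compression bodies and the general position of two sweep-outs. Section \ref{sec:pocket} gives a criterion for $\gamma$ to be level. Sections \ref{sec:bands} and \ref{sec:proof} show that, as $V$ is inflated, the criterion must eventually be met.

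The comparison of two sweep-outs is due to Rubinstein and Scharlemann \cite{RS}, and was adapted to bridge spheres by Kobayashi and Saeki \cite{KS}. The closest precedent is \cite{K}, which applies it to a tunnel and a $2$--bridge sphere. There one first makes all the intersection curves essential and then analyzes the configurations that can result. We stop earlier in the sweep-out, while the intersection is still almost trivial, and this is why the number of bridges does not matter. The choice of an unlabelled level and the removal of curves by swapping disks are modelled on Li \cite{L}. The use of once-punctured disks follows \cite{KS,To}.

The unknot has only one tunnel, a small level loop, because Heegaard splittings of a solid torus are standard (see \cite{ST1}). From now on $K$ is knotted and in minimal bridge position, and $\gamma$ is a tunnel for it.

\section{High curves and low curves}

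All isotopies will be ambient isotopies that preserve $K$ as a set. By a \emph{bridge sphere} we mean a sphere $S$ isotopic to a middle sphere. It is enough to move $\gamma$ into any bridge sphere, and if this can be done we say that $\gamma$ \emph{can be made level}.

The points of $S\cap K$ are called \emph{punctures}; there are at least four. The sphere bounds an upper ball $B_+$ and a lower ball $B_-$, and in each of them $K$ is a trivial tangle. That is, the strings are parallel into $S$ across disjoint \emph{bridge disks}. The arc in which a bridge disk meets $S$ is a \emph{shadow}.

\begin{definition}
A \emph{c-disk} is a disk that meets $K$ transversely in at most one point. A curve in $S-K$ with at least two punctures on each side is \emph{high} if it bounds a c-disk in $B_+$, and \emph{low} if it bounds a c-disk in $B_-$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $d$ be a properly embedded c-disk in a trivial tangle. Then the strings have disjoint bridge disks that miss $d$, except for one arc from the puncture of $d$, if there is one, to $\bdd d$. In particular $d$ cuts the tangle into two trivial tangles.
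\end{lemma}

\begin{proof}
Choose the bridge disks to meet $d$ minimally. If $d$ is punctured, exactly one arc of intersection runs from the puncture to $\bdd d$. Any other component of intersection cuts off from $d$ a subdisk that misses this arc. Surgery of the bridge disks along an innermost or outermost such subdisk would reduce the intersection.
\end{proof}

\begin{lemma}\label{lem:meet}
Every high curve meets every low curve.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, each side of a high curve contains the shadow of an upper string, and each side of a low curve contains the shadow of a lower string. Disjoint curves bound disjoint disks in $S$, so they would give an upper and a lower bridge disk that are disjoint. Across these disks a maximum of $K$ could be pushed below a minimum. This lowers the width, contrary to Corollary \ref{cor:thin}.
\end{proof}

\begin{lemma}\label{lem:swap}
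Let $d'$ be a c-disk with $d'\cap S=\bdd d'$, and suppose $\bdd d'$ is neither high nor low. Then $\bdd d'$ bounds a c-disk $d\subset S$, and an isotopy fixing $S-d$ carries $S$ to $(S-d)\cup d'$.
\end{lemma}

\begin{proof}
The disk $d$ exists by the definition of high and low. By Lemma \ref{lem:cut}, the ball between $d$ and $d'$ either misses $K$ or meets it in one unknotted arc from $d$ to $d'$. Push $d$ across this ball.
\end{proof}

We call this move a \emph{swap}. Since it is an isotopy, it does not affect which curves in $S-d$ are high or low.

\section{A full pocket contains a level tunnel}\label{sec:pocket}

Let $F=\bdd V$. A properly embedded disk in $V$ is \emph{essential} if it misses $K$ and its boundary bounds no disk in $F$. Removing a thin tube about $K$ from $V$ leaves a compression body, and we use two standard consequences (see \cite{ST1}).
\begin{itemize}
\item An essential disk cuts $V$ into a solid torus $V_K$ with core $K$ and, if the disk separates, a second solid torus $V'$.
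\item Any two spines of the compression body are related by slides. So $\gamma$ can be made level if $V$ is isotopic to $\eta(K\cup\alpha)$ for some arc, loop or eyeglass $\alpha$ in a bridge sphere.
\end{itemize}

\begin{definition}
Let $B$ be $B_+$ or $B_-$. A \emph{pocket} is a submanifold $Z\subset B$ such that
\begin{enumerate}
\item[(a)] $Z$ is a ball containing exactly two strings of $K\cap B$ or a solid torus containing exactly one, it misses the other strings, and its strings are parallel into $\bdd Z$ across disjoint disks;
\item[(b)] the union of $Z$ and a thin tube $\eta(K)$ is isotopic to $V$;
\item[(c)] $G=Z\cap\bdd B$ is a subsurface of $\bdd Z$, with the ends of the strings in its interior.
\end{enumerate}
Let $X$ be the closure of $\bdd Z-G$. A properly embedded disk in $Z$ is \emph{essential} if it misses $K$ and its boundary bounds no disk in $\bdd Z-K$. The pocket is \emph{full} if every essential disk in $Z$ meets $G$.
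\end{definition}

An essential disk cuts $Z$ into balls that each contain one unknotted string, together with a solid torus missing $K$ if the disk separates a solid torus $Z$. Note also that every curve in $G$ bounds a disk outside $B$. So if $Z$ is a solid torus, \emph{a curve in $G$ is either trivial on the torus $\bdd Z$ or a longitude}.

\begin{proposition}\label{prop:pocket}
If there is a full pocket, then $\gamma$ can be made level.
\end{proposition}

\begin{proof}
Apply the following moves for as long as possible.
\begin{enumerate}
\item If a component of $G$ is an unpunctured disk, push it off $\bdd B$.
\item If a component of $X$ is a disk, cut $B$ along it and keep the part containing $Z$. The disk becomes part of $G$. The tangle is still trivial by Lemma \ref{lem:cut}, and any graph in the new $\bdd B$ can be isotoped off the disk into the old $\bdd B$, so nothing is lost.
\item If $X$ has a $\bdd$--compressing disk in $B-K$ that lies outside $Z$, add a neighborhood of it to $Z$. This moves $Z$ by an isotopy and adds a band to $G$.
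\end{enumerate}
Each move leaves the pocket full. The process stops: the first and third moves lower the sum of $1-2\chi$ over the non-disk components of $X$, and the second keeps this sum and lowers $|\bdd X|$. At the end no curve of $\bdd X$ bounds a disk in $\bdd Z-K$, since an innermost one would allow move (1) or (2).

\begin{claim}
$X$ is incompressible in $B-K$.
\end{claim}

The boundary of a compressing disk bounds no disk in $\bdd Z-K$. As the pocket is full, the compressing disk must lie outside $Z$. It then cuts the handlebody complementary to $Z\cup\eta(K)$ into one or two solid tori. One of these contains the exterior of the tangle on the other side of $S$. But that tangle exterior carries the whole group of $K$. So the group is cyclic and $K$ is unknotted, a contradiction.

\smallskip
It follows, by the usual surgeries, that if $Y$ is a union of components of $X$ then any string has a bridge disk meeting $Y$ only in arcs that are essential in $Y$. If there are such arcs, an outermost one cuts off a subdisk away from the string, and this is a $\bdd$--compressing disk for $Y$.

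\begin{claim}\label{cl:curves}
A curve of $\bdd X$ that bounds a c-disk in $Z$ bounds a once-punctured disk component of $G$.
\end{claim}

If the c-disk missed $K$ it would be essential, and its boundary could be pushed into $X$. So it is punctured. The curve is not a longitude, so it bounds a disk in $\bdd Z$, and by parity we may take this disk to have one puncture. All curves of $\bdd X$ in the disk encircle the puncture, and the innermost bounds a component $g$ of $G$.

If the claim fails, the component $A$ of $X$ next to $g$ is an annulus. Every shadow of the string ending in $g$ must leave $g$, so the remark above gives a $\bdd$--compressing disk $E$ for $A$. The arc $E\cap\bdd B$ joins the two curves of $\bdd A$, so it does not lie in $g$. Now $A$ separates $B$, and $Z$ lies on the same side as $g$. Hence $E$ lies outside $Z$ and move (3) applies, a contradiction.

\begin{claim}
There is an essential disk $\delta\subset Z$ such that $\bdd\delta\cap G$ is a single arc or all of $\bdd\delta$.
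\end{claim}

Apply the same remark to $Y=X$ and a string in $Z$. If the bridge disk misses $X$, it lies in $Z$, and we let $\delta$ be the frontier of its neighborhood. Otherwise we get a $\bdd$--compressing disk $\delta$ for $X$, which lies in $Z$ because move (3) is not available. It is essential: a disk in $\bdd Z-K$ bounded by $\bdd\delta$ would meet $\bdd X$ in just one arc, making the arc $\delta\cap X$ inessential in $X$.

\smallskip
Let $G_0$ be the component of $G$ that meets $\bdd\delta$.

\begin{claim}\label{cl:sides}
Each piece of $G_0$ cut along $\bdd\delta$ contains a puncture, or else a longitude of a solid torus cut off by $\delta$.
\end{claim}

Suppose the piece $G_1$ contains neither. Then every curve in $G_1$ bounds a c-disk in $Z$. The surface $G_0$ is not a once-punctured disk, for then $\bdd\delta$ could be isotoped off $G$. So by Claim \ref{cl:curves} no curve of $\bdd G_0$ is a boundary curve of $G_1$. Since $G_0$ is planar, only one boundary curve of $G_1$ is produced by the cutting, and therefore $G_1$ is a disk.

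As $\delta$ is essential, $\bdd\delta\cap G$ must then be an arc. If $G_1$ abuts only one side of this arc, $\bdd\delta$ can be isotoped across $G_1$ and off $G$. If it abuts both sides, $G_0$ is an unpunctured annulus crossed once by $\bdd\delta$. The frontier in $Z$ of $\eta(G_0\cup\delta)$ is then a disk missing $G$, and it is essential because its boundary separates a one-holed torus from the punctures. Either way the pocket is not full, which proves the claim.

\smallskip
Now take a short arc in $G_0$ crossing $\bdd\delta$ once. By Claim \ref{cl:sides} its two ends can be extended disjointly, within $G_0-\bdd\delta$, until each reaches a puncture (possibly the same one) or a longitude. If an end reaches a longitude, include that curve. The result is an arc, loop or eyeglass $\alpha\subset G$. In each ball cut off by $\delta$, the part of $\alpha$ consists of arcs on the boundary running from copies of $\delta$ to the ends of an unknotted string. In a solid torus cut off by $\delta$, it is a longitude with a tail. So, once $\alpha$ is pushed slightly inside, $Z$ is a regular neighborhood of the union of $\alpha$ and its strings. By (b), $V$ is isotopic to $\eta(K\cup\alpha)$.
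\end{proof}

\section{Bands that keep a sphere tame and bands that fill a pocket}\label{sec:bands}

Suppose a bridge sphere $S$ is transverse to $F$ and misses an essential disk $\delta\subset V$. Then the curves of $S\cap F$ lie on the tori $T=\bdd V_K$ and $T'=\bdd V'$, where $V'$ is empty if $\delta$ does not separate. If some curves are nontrivial on one of the tori, an innermost disk argument on $S$ compresses that torus along their slope. As $K$ is knotted, the curves on $T$ are therefore trivial or meridians. Those on $T'$ are trivial, meridians or longitudes. All but the longitudes bound c-disks in $V$.

Moreover $S\not\subset V_K$. Otherwise $T$, which is incompressible in $S^3-K$, would lie in the complement of a trivial tangle, whose group is free.

\begin{definition}
A curve of $S\cap F$ is \emph{stray} if it bounds a c-disk in $V$ but is not the boundary of a c-disk component of $S\cap V$. The sphere $S$ is \emph{tame} if it misses some essential disk and has no stray curves.
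\end{definition}

Thus if $S$ is tame, each component of $S\cap V$ either is a c-disk, or lies in $V'$ and is bounded by longitudes. In particular each puncture lies in its own c-disk component.

\begin{definition}
A \emph{band} for $S$ is a disk in $W$, bounded by an arc in $S$ and an arc in $F$ and otherwise disjoint from both surfaces. To \emph{attach} the band is to push $S$ across it. This adds a $1$--handle to the surface $S\cap V$.
\end{definition}

In the next two lemmas $S$ is tame, and one or two disjoint bands are given.

\begin{lemma}\label{lem:tame}
Suppose some essential disk $\delta$ misses $S$ and the bands, and that after the bands are attached no curve of $S\cap F$ is high or low. Then the new sphere can be made tame by swaps, which change $S\cap W$ only by deleting components.
\end{lemma}

\begin{proof}
Attach the bands; $S$ still misses $\delta$. Suppose a stray curve $c$ bounds a c-disk $d'\subset V-\delta$ whose interior misses $S$. Swap $d'$ for the c-disk $d\subset S$ given by Lemma \ref{lem:swap}. If $d$ left $c$ on the side of $W$, also push the new sphere off $F$ along $c$. This deletes components of $S\cap W$, creates no new curves, and reduces the number of stray curves. Its effect on $S\cap V$ is to delete some components and either add a c-disk or cap off a boundary curve with one.

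So it is enough to find such a pair $c,d'$ at any stage when stray curves remain.

\case{1} Some stray curve is trivial on $T$ or $T'$.

Let $c$ be an innermost one, and let $Y$ be the piece of the torus, cut along $S$, that lies just inside $c$. The other curves of $\bdd Y$ bound disk components of $S\cap V$. Cap off $Y$ with parallel copies of these disks, and push its interior into $V$ to get $d'$.

\case{2} No stray curve is trivial on its torus, and some stray curve lies on $T$.

We first show that some component of $S\cap V_K$ is a once-punctured disk. Before the bands were attached, no component of $(S\cap V_K)-K$ had negative Euler characteristic. So the negative Euler characteristics now sum to at least $-2$, a bound that swaps preserve. Consider a component that is not a c-disk, with $k$ punctures and $j\geq1$ boundary curves. These curves are stray, so they are meridians, and hence $j+k$ is even. If $k\geq1$ this forces $j+k\geq4$, so $\chi=2-j-k\leq-2$. There can be only one such component, and it has $k\leq3$. Since $S$ has at least four punctures, one of them lies in a c-disk component.

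Thus $T$ carries both stray and non-stray meridians, and some piece $Y$ of $T$ cut along $S$ lies between one of each. Let $c$ be the stray one, and cap off the other curves of $\bdd Y$ as in Case 1.

\case{3} All stray curves are meridians of $V'$.

We first show that $T'$ carried no longitudes before the bands were attached. Longitudes are even in number and a band alters at most two curves. So they can disappear only when a band joins the last two. But these two would lie on one component of $S\cap V'$, because the boundary of each component is null-homologous in $V'$. Joining them would give $S$ positive genus. So longitudes would have survived both bands, leaving no room on $T'$ for a meridian.

Hence $S\cap V'$ originally consisted of disks, and now consists of disks, annuli and pairs of pants. A stray curve is essential in this surface and null-homotopic in $V'$, so by the loop theorem the surface has a compressing disk. In an annulus or a pair of pants every essential curve is parallel to a boundary curve. So the compressing disk can be slid to give the required $d'$.
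\end{proof}

\begin{lemma}\label{lem:full}
Suppose no component of $S\cap V$ is an essential disk, and every essential disk that misses $S$ meets one of the bands. Then $\gamma$ can be made level.
\end{lemma}

\begin{proof}
Let $\delta$ be an essential disk missing $S$, and let $Z$ be the piece of $V$, cut along $S$, that contains $\delta$. The unpunctured disks of $S\cap V$ cut off balls that miss $K\cup\delta$. Removing these balls changes $V$ only by an isotopy, and we disregard them in describing $Z$. The punctured disks cut $V_K$ into balls, each containing one unknotted string.

If $\delta$ does not separate, $Z$ is obtained from one or two of these balls by gluing along $\delta$. If $\delta$ separates, $Z$ is one of the balls glued to a piece $Z'$ of $V'$. When $T'$ carries no longitudes, $Z'=V'$. When it does, let $A\subset T'$ be the annulus between adjacent longitudes that contains the copy of $\delta$, and discard all of $Z'$ except a collar of $A$. This collar is a solid torus with the same core as $V'$. In every case $Z$ is now a pocket.

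Enlarge $Z$ by a neighborhood of each band that meets it; each of these adds a band to $G$. Suppose an essential disk of the enlarged pocket missed $G$. Its boundary could not lie on the inner side of the collar, which is a longitudinal annulus. So it would give an essential disk of $V$ missing both $S$ and the bands. Hence the pocket is full, and Proposition \ref{prop:pocket} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $x$ be the height of the highest minimum of $K$ and $y$ the height of the lowest maximum. Choose a sweep-out $f\colon S^3\to[0,1]$ for which $f^{-1}(0)=K\cup\gamma$, the set $f^{-1}(1)$ is a spine of $W$, and the levels $F_s=f^{-1}(s)$ for $0<s<1$ are parallel copies of $F$. Put $V_s=f^{-1}[0,s]$ and $W_s=f^{-1}[s,1]$.

Put the two graphs in general position with respect to $h$, and let the levels of $f$ near them bound standard thin neighborhoods. By Cerf theory, as in \cite{RS} and \cite[Section 4]{KS}, a small perturbation of $f$ then ensures the following for every $t\in(x,y)$.
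\begin{enumerate}
\item[(i)] The function $f|S_t$ has finitely many critical values in $(0,1)$. At each there is either one birth--death point or at most two nondegenerate critical points.
\item[(ii)] For $s$ close enough to $0$, the surface $S_t\cap V_s$ consists of c-disks and misses a meridian disk of $\gamma$. For $s$ close enough to $1$, the surface $S_t\cap W_s$ consists of disks.
\end{enumerate}
A \emph{level curve} of $S_t$ is a component of $S_t\cap F_s$, where $s$ is a regular value of $f|S_t$.

\begin{lemma}\label{lem:level}
For some $t\in(x,y)$, no level curve of $S_t$ is high or low.
\end{lemma}

\begin{proof}
The values of $t$ for which there is a high level curve form an open set, by transversality, and so do those for which there is a low one. Two level curves of $S_t$ are disjoint or equal, so by Lemma \ref{lem:meet} these two sets are disjoint.

Fix a small $s$ and take $t$ just below $y$. Then $S_t\cap V_s$ has a component that is a twice-punctured disk lying just under the lowest maximum of $K$, and its boundary is high. In the same way there is a low level curve when $t$ is just above $x$. Since $(x,y)$ is connected, the two sets do not cover it.
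\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=S_t$ be given by Lemma \ref{lem:level}, and suppose $\gamma$ cannot be made level. We show that the following holds at every regular value $s$ of $f|S$.

\begin{quote}
$(*)$\quad There is a bridge sphere $S'$, tame with respect to $V_s$, such that $S'\cap W_s$ is a union of components of $S\cap W_s$, and no level curve in these components is high or low in $S'$.
\end{quote}

This is absurd for $s$ near $1$. A tame $S'$ meets $V_s$ in at least one once-punctured disk, and by (ii) the boundary of that disk would also bound a disk in $S'\cap W_s$. Then $S'$ would have only one puncture.

For $s$ near $0$, statement $(*)$ holds with $S'=S$, by (ii). It persists as $s$ increases until $F_s$ reaches a critical point lying on $S'$. A birth--death point changes nothing. A local minimum of $f|S'$ adds a small disk to $S'\cap V_s$, and $S'$ stays tame. A local maximum cannot occur, since a curve just below it would bound a disk in $S'\cap W_s$ and also, by tameness, a c-disk in $S'\cap V_s$.

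It remains to pass one saddle, or two at the same level. Take $V=V_s$ just below the critical value. Passing the saddles amounts to attaching one or two disjoint bands to $S'$. The resulting curves are level curves, so none is high or low.

\case{1} Some essential disk misses $S'$ and the bands.

Then Lemma \ref{lem:tame} gives $(*)$ just above the critical value.

\case{2} No essential disk misses $S'$ and the bands, and no component of $S'\cap V$ is an essential disk.

Then $\gamma$ can be made level by Lemma \ref{lem:full}, contrary to assumption.

\case{3} No essential disk misses $S'$ and the bands, and some component $d$ of $S'\cap V$ is an essential disk.

The parallel copies of $d$ on its two sides must each meet a band. So there are two bands, one on each side of $S'$, and both are attached to $\bdd d$. Let $N$ be the component containing both saddles of the part of $S'$ between regular levels just below and just above them. It is planar with $\chi(N)=-2$, so it is bounded by $\bdd d$ and three other level curves. Hence $N\cup d$ is a pair of pants missing $K$. Every curve in it is trivial or parallel to a level curve, and so is neither high nor low.

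We may therefore attach the bands one at a time, and the intermediate curves will be neither high nor low. A single band always falls under Case 1 or Case 2. (If the swaps that follow the first band delete the component carrying the second, there is nothing more to do.)

\smallskip
So $(*)$ holds at every regular value, and this contradiction proves the theorem.
\end{proof}

\section{A remark on other bridge positions}

Minimality of the bridge position was used only in Lemma \ref{lem:meet}, and so were Theorems \ref{thm:T} and \ref{thm:GR}. Without them, the argument shows that every tunnel of a nontrivial knot can be moved into any middle sphere on which each upper shadow meets each lower shadow.

A $2$--bridge sphere for a knot always has this property. Indeed, a curve separating two disjoint shadows would bound a disk missing $K$ on each side, and the union of these disks would split $K$. So in the case that Morimoto first asked about, the proof uses no thin position at all.

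\end{document}
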